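\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,total={16cm,23cm},top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\title[A short proof of the Gaussian reduction principle]
{A short proof of the reduction principle for the Gaussian $K$-inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baena-Miret, Gogatishvili, Mihula and Pick characterized the pairs of
rearrangement-invariant spaces between which all operators obeying a
$K$-inequality of Gaussian type are bounded. We prove their theorem by one cycle
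of short implications, the main step being an estimate of a finite sum. The same
cycle shows that a single operator on $(0,1)$ always governs the problem, which
they obtained under additional hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Two endpoint estimates for an operator usually lead to an inequality between
$K$-functionals, called a \emph{$K$-inequality}. A reduction principle describes
what can be extracted from it. It names operators on functions of one variable
whose boundedness between two rearrangement-invariant spaces is necessary and
sufficient for the boundedness of all operators obeying the $K$-inequality. The
model for such results is Calder\'on's theorem~\cite{Ca}. The purpose of this
note is to give a short proof of the reduction principle found by Baena-Miret,
Gogatishvili, Mihula and Pick~\cite{BGMP}.

Their endpoints come from the Gaussian--Sobolev embeddings, which go back to
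Gross~\cite{Gr} and whose optimal rearrangement-invariant form is due to Cianchi
and Pick~\cite{CP}. In the Gauss space, a function with an integrable gradient
lies in $L(\log L)^{1/2}$, and a function with a bounded gradient lies in
$\exp L^2$. This suggests studying the operators $T$, linear or not, for which
\begin{equation}\label{E:model}
K(Tf,t;L(\log L)^{1/2},\exp L^2)\lesssim K(f,t;L^1,L^\infty),\quad t\in(0,1).
\end{equation}
By~\cite{BGMP}, all of them are bounded from $X$ to $Y$ exactly when
\begin{equation}\label{E:modelU}
Uf(t)=f^*\Big(t\log\frac e{\sqrt t}\Big)\sqrt{\log\frac et}
\end{equation}
is bounded between the representation spaces of $X$ and $Y$.

The general result, \cite[Theorem~3.11]{BGMP}, allows Orlicz--Karamata endpoints
$(L^{p,b_1},L^{\infty,b_2})$. It involves three operators: a version $U$
of~\eqref{E:modelU}, an integral operator $S$, and a supremum operator, denoted
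here by $H$. It says that the boundedness of all operators in question is
equivalent to that of both $U$ and $S$, and also to that of $H$ between certain
associate spaces. The proof in~\cite{BGMP}, which is the only one we know of,
begins by computing the $K$-functional of the target couple and showing that one
of its two terms can be ignored. The operator $H$ is then split into two parts.
One is controlled by $U$, and the other by $S$ together with a rearrangement
inequality for suprema from~\cite[Lemma~4.10]{EMMP}. A separate argument,
\cite[Theorem~3.12]{BGMP}, removes $S$ from the criterion under additional
hypotheses on $b_1$ and $b_2$. It rests on an asymptotic analysis at both ends
of $(0,1)$ and on~\cite[Corollary~9.8]{CPS}.

We use none of these steps. The point is that $U$ alone controls $H$. Once the
supremum defining $H$ is replaced by a finite maximum, this follows by comparing
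two slopes of a concave function. With this implication in hand, the statements
can be arranged in a cycle in which $S$ appears only in a conclusion, and in
which only an elementary lower bound for the target $K$-functional is needed.
The outcome is Theorem~\ref{T:main}. It contains~\cite[Theorem~3.11]{BGMP},
dispenses with one of its assumptions, and removes $S$ with no additional
hypotheses. In Theorem~\ref{T:SU} we also recover the norm inequality
of~\cite[Theorem~3.12]{BGMP}, again without those hypotheses.

The main step averages a nonincreasing function over the intervals on which a
supremum is constant. This device is not ours. Cianchi, Pick and Slav\'ikov\'a
used it for Hardy-type operators in the proof of~\cite[Theorem~9.5]{CPS}, and
Pe\v sa~\cite{Pe} extended their argument to the half-line. Our contribution is
to apply it directly to the pair $U$, $H$, and to do so in a finite form, which
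requires no study of the set where the supremum is flat. The endpoint estimates
for $U$ and $S$, and the use of Hardy's lemma in the last implication, are taken
from~\cite{BGMP}. We include their proofs. Calder\'on-type theorems for other
nonstandard endpoints, in the Lorentz scale, can be found
in~\cite{GP,Ma,MPS,Ku}.

\section{Preliminaries}

\begin{conventions}\
\begin{itemize}
\item $(\cR,\mu)$ and $(\cS,\nu)$ denote nonatomic probability spaces, and
$\M(\cR,\mu)$ is the set of measurable complex functions on $\cR$. The interval
$(0,1)$ carries the Lebesgue measure, and functions on it are taken to be Borel.
\item $P\lesssim Q$ means $P\le cQ$, where $c$ may depend on the spaces, weights
and operators, but not on the functions or points involved. $P\approx Q$ means
$P\lesssim Q\lesssim P$.
\item Operators are arbitrary maps. An operator $T$ is bounded from $X$ to $Y$
if $\|Tf\|_Y\lesssim\|f\|_X$ for all $f\in X$.
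\end{itemize}
\end{conventions}

\subsection*{Rearrangements and rearrangement-invariant function spaces}
For $f\in\M(\cR,\mu)$, let
\[
f^*(t)=\inf\{\lambda>0\colon\mu(\{|f|>\lambda\})\le t\},\quad t\in(0,1).
\]
This function is nonincreasing and right-continuous. Moreover,
$(|f|^p)^*=(f^*)^p$ for $p>0$, $(f+g)^*(2t)\le f^*(t)+g^*(t)$ and
$(f+g)^*\le f^*+\|g\|_{L^\infty}$. A nonatomic probability space carries a
uniformly distributed function, that is, a measure-preserving map $\rho$ into
$(0,1)$. For such a map, $(h\circ\rho)^*=h^*$.

An \emph{r.i.~Banach function space} $E$ on $(0,1)$ is given by a lattice norm
which has the Fatou property, depends only on $f^*$, and satisfies
$L^\infty\hookrightarrow E\hookrightarrow L^1$. Its associate space is denoted
by $E'$. We need three classical facts, which are Proposition~3.6, Theorem~4.6
and Proposition~4.2 of~\cite[Chapter~2]{BS}.
\begin{itemize}
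\item \emph{Hardy's lemma.} If $f,g\ge0$ and $\int_0^tf\le\int_0^tg$ for all
$t\in(0,1)$, then $\int_0^1fG\le\int_0^1gG$ for every nonincreasing $G\ge0$.
\item \emph{The Hardy--Littlewood--P\'olya principle.} If
$\int_0^tf^*\le\int_0^tg^*$ for all $t\in(0,1)$, then $\|f\|_E\le\|g\|_E$.
\item \emph{Duality}, which includes the H\"older inequality:
\begin{equation}\label{E:duality}
\|f\|_E=\sup_{\|g\|_{E'}\le1}\int_0^1f^*g^*,\qquad
\|g\|_{E'}=\sup_{\|f\|_E\le1}\int_0^1f^*g^*.
\end{equation}
\end{itemize}

Let $p\in(0,\infty)$. An r.i.~quasi-Banach function space $X(\cR,\mu)$ is
\emph{$p$-convex} if
\[
\|f\|_{X(\cR,\mu)}^p=\|(f^*)^p\|_{X^{1/p}(0,1)}
\]
for an r.i.~Banach function space $X^{1/p}(0,1)$. In particular,
$X(\cR,\mu)\subset L^p(\cR,\mu)$. The same formula on $(0,1)$ defines the
representation space $X(0,1)$.

The \emph{$K$-functional} of a couple $(X_0,X_1)$ is
\[
K(f,t;X_0,X_1)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}\colon f=f_0+f_1\}.
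\]
Kr\'ee's formula (\cite{Kr}, see also~\cite[Theorem~4.1]{Ho}) states that, with
constants depending only on $p$,
\begin{equation}\label{E:kree}
K(f,t;L^p,L^\infty)^p\approx\int_0^{t^p}f^*(s)^p\,ds,\quad t\in(0,1).
\end{equation}

\subsection*{Orlicz--Karamata spaces}
A measurable $b\colon(0,1)\to(0,\infty)$ is \emph{slowly varying} if, for each
$\varepsilon>0$, $t^\varepsilon b(t)$ is equivalent to a nondecreasing function
and $t^{-\varepsilon}b(t)$ to a nonincreasing one. Products and real powers
preserve this property. Taking $\varepsilon=1/2$, we get
$(s/t)^{1/2}\lesssim b(s)/b(t)\lesssim(t/s)^{1/2}$ for $s\le t$. Hence $b$ takes
comparable values at comparable points, and
\begin{equation}\label{E:sv}
\int_0^tb(s)\,ds\approx t\,b(t),\quad t\in(0,1).
\end{equation}
For $p\in(0,\infty]$, the \emph{Orlicz--Karamata space} $L^{p,b}$ is defined by
the functional $\|f\|_{L^{p,b}}=\|bf^*\|_{L^p(0,1)}$.

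\section{Main results}

We first recall the objects introduced in~\cite{BGMP}. Throughout,
$p\in(0,\infty)$ and $b_1,b_2$ are slowly varying. We set
\[
w=b_1^p,\qquad v=b_2^p,\qquad C=\int_0^1\frac{w(s)}{v(s)}\,ds,\qquad
\varphi(t)=\frac1C\int_0^t\frac{w(s)}{v(s)}\,ds,
\]
so that $\varphi$ is an increasing bijection of $[0,1]$ onto itself.

\begin{definition}
An operator $T\colon L^p(\cR,\mu)\to\M(\cS,\nu)$ is
\emph{$(p,b_1,b_2)$-gaussible} if, for all $f\in L^p(\cR,\mu)$ and $t\in(0,1)$,
\begin{equation}\label{E:gaussible}
\int_0^t(Tf)^*(s)^pw(s)\,ds\lesssim\int_0^tf^*(\varphi(s))^p\varphi'(s)\,ds
=\int_0^{\varphi(t)}f^*(s)^p\,ds.
\end{equation}
\end{definition}

\begin{definition}
The class $\mathcal B_p$ consists of the pairs $(b_1,b_2)$ such that
\begin{enumerate}[(a)]
\item $b_1$ and $b_2$ are continuous,
\item $b_1$ is nonincreasing and $b_2$ is nondecreasing,
\item $b_1(t)\approx b_1\big(t\,w(t)/v(t)\big)$ near $0$,
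\item $\displaystyle\int_t^1\frac{ds}{s\,w(s)}\lesssim\frac1{v(t)}$ on $(0,1)$.
\end{enumerate}
\end{definition}

\begin{definition}
For $f\in\M(0,1)$ and $t\in(0,1)$, let
\[
Uf(t)=\frac{f^*(\varphi(t))}{b_2(t)},\qquad
Sf(t)=\Big(\int_t^1\frac{|f(s)|^p}{s\,w(s)}\,ds\Big)^{1/p},\qquad
Hf(t)=\sup_{\varphi^{-1}(t)\le s<1}\frac{f^*(s)}{w(s)}.
\]
\end{definition}

\begin{remarks}\
\begin{enumerate}[(i)]
\item The function $\sigma$ of~\cite{BGMP} is related to $\varphi$ by
$\varphi(t)=\sigma^{-1}(t^{1/p})^p$. The operators $U$, $S$ and $H$ are denoted
there by $U_{b_1,b_2,p}$, $S_{b_1,p}$ and $T_{b_1,b_2,p}$.
\item Under (b), the function $\varphi$ is concave, and $Uf$, $Sf$, $Hf$ are
nonincreasing. By~\eqref{E:sv},
\begin{equation}\label{E:phi}
\frac{\varphi(t)}t\approx\frac{w(t)}{v(t)},\quad t\in(0,1).
\end{equation}
\end{enumerate}
\end{remarks}

We can now state the reduction principle. The equivalence of (i), (ii), (iii)
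and (iv) for pairs in $\mathcal B_p$ is~\cite[Theorem~3.11]{BGMP}.

\begin{theorem}\label{T:main}
Let $p\in(0,\infty)$, let $(b_1,b_2)\in\mathcal B_p$, and let $X(\cR,\mu)$ and
$Y(\cS,\nu)$ be $p$-convex r.i.~quasi-Banach function spaces. Then the following
are equivalent.
\begin{enumerate}
\item[(i)] All $(p,b_1,b_2)$-gaussible operators are bounded from $X(\cR,\mu)$
to $Y(\cS,\nu)$.
\item[(ii)] All operators $T\colon L^p(\cR,\mu)\to\M(\cS,\nu)$ such that
\begin{equation}\label{E:K}
K(Tf,t;L^{p,b_1},L^{\infty,b_2})\lesssim K(f,t;L^p,L^\infty),
\quad f\in L^p(\cR,\mu),\ t\in(0,1),
\end{equation}
are bounded from $X(\cR,\mu)$ to $Y(\cS,\nu)$.
\item[(iii)] Both $U$ and $S$ are bounded from $X(0,1)$ to $Y(0,1)$.
\item[(iii$'$)] $U$ is bounded from $X(0,1)$ to $Y(0,1)$.
\item[(iv)] $H$ is bounded from $(Y^{1/p})'(0,1)$ to $(X^{1/p})'(0,1)$.
\end{enumerate}
Condition \textup{(c)} may be omitted. If \textup{(d)} is omitted too, the
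statements other than \textup{(iii)} remain equivalent.
\end{theorem}

\begin{proof}
Write $E=X^{1/p}(0,1)$ and $F=Y^{1/p}(0,1)$.

\emph{(i) implies (ii).} We check that~\eqref{E:K} implies~\eqref{E:gaussible}.
If $Tf=g_0+g_1$, then $(Tf)^*(2s)\le g_0^*(s)+g_1^*(s)$. Since
$w(2s)\le w(s)$, it follows that
\[
\int_0^t\big((Tf)^*\big)^pw\lesssim\int_0^t(g_0^*)^pw+\int_0^t(g_1^*)^pw
\le\|g_0\|_{L^{p,b_1}}^p+C\varphi(t)\|g_1\|_{L^{\infty,b_2}}^p.
\]
Taking the infimum over the decompositions, and using~\eqref{E:K}
and~\eqref{E:kree}, we get
\[
\int_0^t\big((Tf)^*\big)^pw
\lesssim K\big(Tf,\varphi(t)^{1/p};L^{p,b_1},L^{\infty,b_2}\big)^p
\lesssim\int_0^{\varphi(t)}(f^*)^p.
\]

\emph{(ii) implies (iii).} For $h\in L^p(0,1)$, a change of variables gives
$\|Uh\|_{L^{p,b_1}}^p=C\|h\|_{L^p}^p$, while Fubini's theorem and~\eqref{E:sv}
give
\[
\|Sh\|_{L^{p,b_1}}^p=\int_0^1\frac{|h(s)|^p}{s\,w(s)}\int_0^sw(t)\,dt\,ds
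\approx\|h\|_{L^p}^p.
\]
Let $V$ be either $U$ or $S$. If $h=h_0+h_1$, then
\[
Vh\lesssim Vh_0+\|h_1\|_{L^\infty}/b_2\quad\text{on }(0,1).
\]
For $U$ this follows from $h^*\le h_0^*+\|h_1\|_{L^\infty}$, and for $S$ from
(d). Split $Vh$ into two nonnegative parts dominated by constant multiples of
these two terms. As $\|1/b_2\|_{L^{\infty,b_2}}=1$, we obtain
\begin{equation}\label{E:KV}
K(Vh,t;L^{p,b_1},L^{\infty,b_2})\lesssim K(h,t;L^p,L^\infty).
\end{equation}
To pass to $\cR$ and $\cS$, take measure-preserving maps
$\rho\colon\cR\to(0,1)$ and $\tau\colon\cS\to(0,1)$. Put
$T(h\circ\rho)=(Vh)\circ\tau$ for $h\in L^p(0,1)$, and $Tf=0$ for all other
$f\in L^p(\cR,\mu)$. This is well defined because $h\circ\rho$ determines $h$
a.e. Composing with $\tau$ does not increase the left-hand side
of~\eqref{E:KV}, and by~\eqref{E:kree} composing with $\rho$ preserves the
right-hand side up to constants. So $T$ satisfies~\eqref{E:K}, and (ii) yields
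$\|Vh\|_{Y(0,1)}\lesssim\|h\|_{X(0,1)}$.

\emph{(iii) implies (iii$'$).} This is trivial.

\emph{(iii$'$) implies (iv).} Applied to $|h|^{1/p}$, statement (iii$'$) reads
\begin{equation}\label{E:U}
\|(h^*\circ\varphi)/v\|_F\lesssim\|h\|_E,\quad h\in E.
\end{equation}
Fix $h\in E$ and $g\in F'$. For a nonempty finite set $D\subset(0,1)$, let
\[
H_D=\max_{a\in D}\frac{g^*(a)}{w(a)}\,\chi_{(0,\varphi(a))}.
\]
Discard each point of $D$ at which $g^*/w$ is no larger than at some later point
of $D$. This does not change $H_D$. Call the remaining points $a_1<\dots<a_m$,
and put $a_0=0$. Then $H_D$ equals $g^*(a_j)/w(a_j)$ on
$I_j=[\varphi(a_{j-1}),\varphi(a_j))$ and vanishes outside these intervals.

Let $h_j$ be the mean of $h^*$ over $I_j$, and let $\bar h=\sum_jh_j\chi_{I_j}$.
The function $\bar h$ is nonincreasing, and $\int_0^t\bar h\le\int_0^th^*$
because a concave function lies above its chords. Hence
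$\|\bar h\|_E\le\|h\|_E$ by the Hardy--Littlewood--P\'olya principle. The
concavity of $\varphi$ and~\eqref{E:phi} give
\[
\frac{|I_j|}{a_j-a_{j-1}}\le\frac{\varphi(a_j)}{a_j}
\lesssim\frac{w(a_j)}{v(a_j)}.
\]
On $(a_{j-1},a_j)$ we have $\bar h\circ\varphi=h_j$ and
$g^*/v\ge g^*(a_j)/v(a_j)$. Therefore
\begin{align*}
\int_0^1h^*H_D=\sum_{j=1}^mh_j|I_j|\frac{g^*(a_j)}{w(a_j)}
&\lesssim\sum_{j=1}^mh_j(a_j-a_{j-1})\frac{g^*(a_j)}{v(a_j)}\\
&\le\int_0^1\frac{\bar h\circ\varphi}{v}\,g^*\lesssim\|h\|_E\|g\|_{F'},
\end{align*}
where the last step uses the H\"older inequality and~\eqref{E:U} for $\bar h$.
The constants do not depend on $D$. As $D$ increases to $\mathbb Q\cap(0,1)$,
the functions $H_D$ increase to $Hg$, since $g^*/w$ is right-continuous. Thus
$\int_0^1h^*\,Hg\lesssim\|h\|_E\|g\|_{F'}$. As $Hg$ is nonincreasing,
\eqref{E:duality} gives $\|Hg\|_{E'}\lesssim\|g\|_{F'}$.

\emph{(iv) implies (i).} Let $T$ be gaussible, $f\in X(\cR,\mu)$ and $g\in F'$.
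The function $G=(Hg)\circ\varphi$ is nonincreasing, and $g^*\le wG$. By Hardy's
lemma applied to~\eqref{E:gaussible}, a change of variables, the H\"older
inequality and (iv),
\begin{align*}
\int_0^1\big((Tf)^*\big)^pg^*\le\int_0^1\big((Tf)^*\big)^pw\,G
&\lesssim\int_0^1(f^*\circ\varphi)^p\varphi'\,G\\
&=\int_0^1(f^*)^p\,Hg\lesssim\|f\|_{X(\cR,\mu)}^p\|g\|_{F'}.
\end{align*}
By~\eqref{E:duality}, $\|Tf\|_{Y(\cS,\nu)}\lesssim\|f\|_{X(\cR,\mu)}$.

Condition (c) was never used. Condition (d) was used only for $V=S$, so (ii)
implies (iii$'$) without it.
\end{proof}

In~\cite[Theorem~3.12]{BGMP}, the passage from (iii$'$) to (iii) is derived from
the norm inequality below. Both are proved there assuming that $b_1/b_2$ is
strictly decreasing and that $v(t)\int_t^1\frac{ds}{s\,w(s)}$ has a positive
finite limit at $0$. We did not need the inequality, but it too holds on all of
$\mathcal B_p$.

\begin{theorem}\label{T:SU}
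Let $p\in(0,\infty)$, let $(b_1,b_2)\in\mathcal B_p$, and let $Y(0,1)$ be a
$p$-convex r.i.~quasi-Banach function space. Then
\[
\|S(f^*)\|_{Y(0,1)}\lesssim\|Uf\|_{Y(0,1)}\quad\text{for all }f\in\M(0,1).
\]
\end{theorem}

\begin{proof}
By concavity, $\varphi(s)\ge s$. Splitting the integral at $\varphi(s)$ and
using (d), we have
\[
S(f^*)(s)^p\lesssim\int_s^{\varphi(s)}\frac{f^*(r)^p}{r\,w(r)}\,dr+Uf(s)^p.
\]
Since $w$ takes comparable values at comparable points, (c) and~\eqref{E:phi}
give $w\circ\varphi\approx w$ on $(0,1)$. By Fubini's theorem and a change of
variables,
\[
\int_0^t\!\int_s^{\varphi(s)}\frac{f^*(r)^p}{r\,w(r)}\,dr\,ds
\le\int_0^{\varphi(t)}\frac{f^*(r)^p}{w(r)}\,dr
=\int_0^t\frac{f^*(\varphi(s))^p}{w(\varphi(s))}\,\varphi'(s)\,ds
\approx\int_0^tUf(s)^p\,ds.
\]
Hence $\int_0^tS(f^*)^p\lesssim\int_0^t(Uf)^p$ for all $t\in(0,1)$. Both
integrands are nonincreasing, so the Hardy--Littlewood--P\'olya principle in
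$Y^{1/p}(0,1)$ finishes the proof.
\end{proof}

\begin{remarks}
Assume (a) and (b). The other two conditions are necessary in the places where
we used them.
\begin{enumerate}[(i)]
\item Let $X=L^\infty$ and
$\|h\|_Y^p=\sup_{0<t<1}\frac{v(t)}t\int_0^t(h^*)^p$. Then $U$ is bounded from
$X$ to $Y$ by~\eqref{E:sv}, whereas $S1\in Y$ forces (d). So (d) is necessary
for (iii$'$) to imply (iii) for all $X$ and $Y$.
\item For $f=\chi_{(0,\varphi(t))}$, \eqref{E:sv} and~\eqref{E:phi} give
$\|Sf\|_{L^p}^p\approx\varphi(t)/w(\varphi(t))$ and
$\|Uf\|_{L^p}^p\approx\varphi(t)/w(t)$. So the conclusion of
Theorem~\ref{T:SU} for $Y=L^p$ forces $w\lesssim w\circ\varphi\le w$, and hence
(c).
\end{enumerate}
\end{remarks}

We close with the logarithmic scale. Let $\ell(t)=\log(e/t)$,
$b_1=\ell^\alpha$ and $b_2=\ell^{-\beta}$. Conditions (a) and (b) hold whenever
$\alpha,\beta\ge0$. By Theorem~\ref{T:main}, statements (i), (ii), (iii$'$) and
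(iv) are therefore equivalent for all such $\alpha$ and $\beta$.
In~\cite{BGMP} this was obtained for $\alpha+\beta=1/p$, $\beta>0$, and for
$\alpha>1/p$, $\beta=0$. If $p=1$ and $\alpha=\beta=1/2$, then
$\varphi(t)=t\log(e/\sqrt t)$, and we recover the criterion~\eqref{E:modelU}
for the Gaussian $K$-inequality~\eqref{E:model}.

\end{document}
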